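\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\DCS}{\mathrm{DCS}}

\title[Sharp classification of competitive maps]{Sharp classification and universal dynamics of three-species competitive maps via the carrying simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the $33$ stable classes of three-species competitive maps with linearly determined fixed points force simple dynamics. Convergence of all orbits, for all generating functions, holds exactly in classes $1-25$. In each of classes $26-33$, one smooth generating function and one interaction matrix suffice to approximate every orientation-preserving embedding of the disc by a rescaled return map. Each of these classes therefore contains horseshoes and arbitrarily many attractors. In particular, the global stability of class $33$ asserted by Gyllenberg, Jiang, Niu and Yan is false, and so is the stability criterion in the form used to derive it. Attracting invariant closed curves occur in classes $32$ and $33$ even when two species have the same Leslie-Gower growth function. When all three species have the same growth function, we prove that every orbit converges in both classes.
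\end{abstract}

\maketitle

\section{Introduction}

Hirsch \cite{H} showed that the nonzero solutions of a dissipative, strongly competitive Kolmogorov system with a repelling origin are asymptotic to an invariant hypersurface, now called the carrying simplex. Zeeman \cite{Z} used this reduction to sort the three-species Lotka-Volterra systems into $33$ classes. All solutions converge in classes $1-25$, and limit cycles occur in each of classes $26-31$. Van den Driessche and Zeeman \cite{DZ} excluded periodic orbits from classes $32$ and $33$; see \cite{WSD} for a recent global stability theorem for these equations. Jiang and Niu \cite{JN3} extended the list of classes to differential equations with linearly determined nullclines.

In discrete time the same list was found for the Atkinson-Allen and Leslie-Gower models \cite{JN1,JN2}. Gyllenberg, Jiang, Niu and Yan \cite{GJNY} then obtained it for all maps
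\begin{equation}\label{map}
T_i(x)=x_if_i\big(r_i(Ux)_i,r_i\big),\qquad x\in\R^3_+,\quad i=1,2,3,
\end{equation}
where $r_i>0$, $U=(\mu_{ij})$ has positive entries, and the $f_i$ are positive $C^1$ functions with
\begin{equation}\label{consf}
f_i(r,r)=1,\qquad \partial_zf_i(z,r)<0,\qquad \partial_z\big(zf_i(z,r)\big)>0\qquad(z\ge0,\ r>0).
\end{equation}
The set of these maps with a given generating function $f=(f_1,f_2,f_3)$ is denoted by $\DCS(3,f)$. The class of $T$ depends only on $U$. According to \cite{GJNY}, every orbit converges in classes $1-25$ and $33$, and Neimark-Sacker bifurcations may occur in classes $26-31$ but not in class $32$. The global dynamics of class $32$ and the possible complexity of classes $26-32$ were left open.

Here we give the sharp form of this classification. For a class $j$, all orbits converge for all $f$ \emph{if and only if} $j\le25$ (Theorem \ref{sharp}). In the other eight classes the dynamics is universal. There is a single smooth $f$ such that, in each of classes $26-33$, every orientation-preserving embedding of the disc is a $C^\infty$ limit of rescaled return maps, up to a collapsing transverse direction (Theorem \ref{universal}).

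For class $33$ this contradicts \cite[Theorem 4.28]{GJNY}. The proof of that theorem applies a criterion of Balreira, Elaydi and Lu\'is \cite{BEL}, and the criterion as quoted there is false (Remark \ref{BELremark}). The permanence results of \cite{GJNY} and its results on classes $1-32$ do not use this criterion. Our basic counterexample has two species with the same Leslie-Gower growth function and an attracting invariant closed curve, and there is a similar example in class $32$ (Theorem \ref{curves}). One exceptional species is necessary: if all three growth functions coincide, every orbit converges in both classes (Theorem \ref{identical}).

Several ideas come from earlier work. Smale \cite{S} embedded arbitrary dynamics into competitive systems near an attracting simplex. His construction uses growth rates that are free functions of all the densities, whereas \eqref{map} offers only three monotone functions of one variable. Our planar limiting system is a nonlinear version of the replicator equation \cite{HS}, and we perturb it by the method of rotated vector fields \cite{D}. The notion of universal dynamics, and its realization by composing elementary maps, go back to Bonatti and D\'iaz \cite{BD} and Turaev \cite{Tu}.

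Section \ref{sec2} fixes notation and collects known results. Section \ref{sec3} constructs limit cycles of the planar system. Section \ref{sec4} proves the theorems on maps. Section \ref{sec5} treats population models, and Section \ref{sec6} lists what remains open.

\section{Notation and preliminaries}\label{sec2}

We write $\one=(1,1,1)^\tau$ and $\e_i$ for the coordinate vectors, $\Delta=\{w\in\R^3_+:\sum w_i=1\}$, and $\dot\R^3_+$, $\dot\Delta$ for the interiors. Smooth means $C^\infty$. Rescaling the $x_i$, we assume $\mu_{ii}=1$. Statement numbers in \cite{GJNY} refer to the arXiv version.

A positive $C^1$ function $\varphi$ on $[0,\infty)$ is \emph{admissible} if $\varphi(1)=1$, $\varphi'<0$ and $(z\varphi)'>0$. With the admissible growth functions $\varphi_i(z)=f_i(r_iz,r_i)$, the map \eqref{map} becomes
\begin{equation}\label{mapphi}
T_i(x)=x_i\varphi_i\big((Ux)_i\big).
\end{equation}

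\begin{lemma}\label{onef}
For any sequence $\varphi^{(1)},\varphi^{(2)},\dots$ of smooth admissible functions there is a smooth $f_0$ satisfying \eqref{consf} with $f_0(nz,n)=\varphi^{(n)}(z)$ for all $n$.
\end{lemma}
\begin{proof}
Take a locally finite smooth partition of unity $(\chi_n)$ on $(0,\infty)$ with $\chi_n(n)=1$, and put $f_0(z,r)=\sum_n\chi_n(r)\varphi^{(n)}(z/r)$.
\end{proof}

We use the following facts from \cite[Section 4]{GJNY}.
\begin{itemize}
\item $T$ has a carrying simplex $\Sigma\subset\R^3_+\setminus\{0\}$. It is compact and invariant, meets each ray in $\R^3_+$ exactly once, and attracts all nonzero orbits.
\item Every orbit in $\partial\R^3_+$ converges to a fixed point.
\item In classes $1-25$ every orbit converges to a fixed point (this rests on \cite{RH,NR}).
\item In classes $26-33$ there is a unique positive fixed point $p$, and $\det U>0$.
\end{itemize}
Moreover, $\Sigma$ contains every compact invariant set that avoids $0$ \cite{MB}.

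The classes in \cite[Table 1]{GJNY} are defined, up to permutation of the indices, by two sets of signs: those of $\gamma_{ij}=\mu_{ii}-\mu_{ji}$, and those of $1-(Uv_{\{k\}})_k$. Here $v_{\{k\}}$ is the fixed point inside the face $x_k=0$, which exists when $\gamma_{ij}\gamma_{ji}>0$, $\{i,j,k\}=\{1,2,3\}$. We shall take
\begin{equation}\label{Ueps}
U=\one\one^\tau-\varepsilon N,\qquad N_{ii}=0,\quad 0<\varepsilon\ll1 .
\end{equation}
Then $\gamma_{ij}=\varepsilon N_{ji}$, and $v_{\{k\}}$ is a positive multiple of $(N_{ij}\e_i+N_{ji}\e_j)/(N_{ij}+N_{ji})$. Hence $1-(Uv_{\{k\}})_k$ has the sign of
\[
\iota_k=\frac{N_{ki}N_{ij}+N_{kj}N_{ji}-N_{ij}N_{ji}}{N_{ij}+N_{ji}} .
\]
So the class does not depend on $\varepsilon$, and we call it the class of $N$. The rows of the table that we need are:
\[
\begin{array}{c|ccc|ccc|l}
\text{class}&N_{12}&N_{23}&N_{31}&N_{21}&N_{32}&N_{13}&\\ \hline
26&-&-&+&+&-&+&\iota_1<0<\iota_2\\
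27&+&+&+&-&-&-&\\
29&+&+&+&+&-&-&\iota_3>0\\
31&+&+&+&+&+&-&\iota_1,\iota_3>0\\
33&+&+&+&+&+&+&\iota_1,\iota_2,\iota_3>0
\end{array}
\]
If $N$ is in class $29$, $31$ or $33$, then $-N$ is in class $28$, $30$ or $32$, respectively. Put
\[
N^0=\begin{pmatrix}0&2&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
N^1=\begin{pmatrix}0&-3&2\\4&0&-5\\1&-2&0\end{pmatrix}.
\]
The matrix $N^1$ is in class $26$, since $\iota_1=-1/7$ and $\iota_2=1/3$. Giving $N^0_{21},N^0_{32},N^0_{13}$ small nonzero values makes $(\iota_1,\iota_2,\iota_3)$ close to $(2,1,1)$. Hence \emph{$N^0$ lies in the closure of each of classes $27$, $29$, $31$ and $33$.}

\begin{lemma}[Beyn \cite{B}]\label{beyn}
Let a smooth vector field $Y$ have a hyperbolic attracting periodic orbit $\Gamma$. Let $T_h(x)=x+hY(x)+O(h^2)$ be smooth in $(x,h)$. For small $h>0$, $T_h$ has an attracting invariant closed curve, which tends to $\Gamma$ as $h\to0$.
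\end{lemma}

\section{A planar limiting system}\label{sec3}

A \emph{response} is a smooth $g:\R\to\R$ with $g(0)=0$ and $g'>0$, such that $g'$ is constant near $+\infty$ and near $-\infty$. Put $g_1=g_2=\mathrm{id}$ and $g_3=g$. For $w\in\Delta$ let $\pi=Nw$, and let $\lambda(w)$ be the unique solution of $\sum_iw_ig_i(\pi_i-\lambda)=0$. Define the smooth vector field $X_{N,g}$ on $\Delta$ by
\begin{equation}\label{planar}
\dot w_i=w_i\,g_i\big(\pi_i-\lambda(w)\big).
\end{equation}
Adding a constant to a column of $N$ does not change this field. Also,
\begin{equation}\label{reverse}
X_{-N,\tilde g}=-X_{N,g},\qquad\text{where }\tilde g(y)=-g(-y).
\end{equation}

Use the coordinates $\theta=w_1/(w_1+w_2)$ and $s=w_3$, and set $D=\pi_3-\theta\pi_1-(1-\theta)\pi_2$. With $y=\pi_3-\lambda$, system \eqref{planar} reads
\begin{equation}\label{thetas}
\dot\theta=\theta(1-\theta)(\pi_1-\pi_2),\qquad \dot s=sg(y),\qquad (1-s)y+sg(y)=(1-s)D.
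\end{equation}

An interior point $\bar w$ is an equilibrium exactly when $N\bar w\in\R\one$. Put $\nu=(\bar w_1,\bar w_2,g'(0)\bar w_3)^\tau$ and $|\nu|=\sum\nu_i$. The linearization at $\bar w$ is the restriction of $MN$ to $\one^\perp$, where $M=\diag[\nu_i]-\nu\nu^\tau/|\nu|$. The range of $M$ is $\one^\perp$, and $\adj M=\nu_1\nu_2\nu_3\one\one^\tau/|\nu|$. The linearization therefore has
\begin{equation}\label{trdet}
\text{trace}=-\frac{\nu^\tau N\nu}{|\nu|},\qquad
\text{determinant}=\frac{\nu_1\nu_2\nu_3}{|\nu|}\,\one^\tau(\adj N)\one .
\end{equation}

An \emph{outward loop} is a Jordan curve in $\dot\Delta$ consisting of an orbit arc and a nondegenerate transversal segment, across which the flow leaves the enclosed region. This region is negatively invariant. By Gronwall's inequality, an outward loop of a Lipschitz field persists under $C^0$-small Lipschitz perturbations of the field.

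The next lemma is the key step. It uses a third species that declines much faster than it recovers.

\begin{lemma}\label{loop}
There is a response $g$ for which $X_{N^0,g}$ has an outward loop.
\end{lemma}
\begin{proof}
Let $g_K(y)=y$ for $y\ge0$ and $g_K(y)=Ky$ for $y\le0$, where $K\ge1$. The field $X_{N^0,g_K}$ is Lipschitz. It is a uniform limit of fields $X_{N^0,g}$, with responses $g$ obtained by rounding off the corner. So it suffices to treat $g_K$.

Put $A=\ln\frac\theta{1-\theta}$ and $S=\ln\frac s{1-s}$. By \eqref{thetas},
\[
\dot A=2(1-s)(1-\theta)-s,\qquad \dot S=mD,\qquad D=(1-s)\theta(2\theta-1)-(1-\theta)s,
\]
where $m=1$ if $D\ge0$ and $m=K/(1-s+Ks)$ if $D<0$. Note that $1\le m\le1/s$. On the strip $\{\theta\le3/4,\ s\le1/50\}$ we have $\dot A>2/5$. In particular, $I=\{\theta=3/4,\ s\le1/50\}$ is a transversal. We follow the orbit of $(\theta,s)=(3/4,s_0)$ for small $s_0>0$.

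\emph{Step 1.} On the rectangle $\{\theta\ge3/4,\ s\le1/4\}$ we have $D\ge7/32$, so $K$ plays no role there. Since $\dot A\ge-s$, the total decrease of $A$ during a passage through the rectangle is at most $\frac{32}7\int_0^{1/4}\frac{ds}{1-s}<2$. On the invariant edge $s=0$, $A$ increases to $\infty$. By continuous dependence, the orbit first follows this edge until $A$ is large. It then leaves the rectangle through $s=1/4$, at a point that tends to $(1,1/4)$ as $s_0\to0$.

On the invariant edge $\theta=1$ we have $D=1-s>0$ and $s\to1$. So the orbit continues within $\{D>0\}$ to a point where $S=S_*$, with $S_*\to\infty$ as $s_0\to0$. All of this is independent of $K$.

\emph{Step 2.} While $s\ge3/4$, we have $\dot A\le-1/4$ and $m\le4/3$. Also $D\ge-(1-\theta)$. Thus
\[
\dot S\ge-\tfrac43(1-\theta),\qquad \tfrac d{dt}\ln\theta\le-\tfrac14(1-\theta),
\]
so $S-\frac{16}3\ln\theta$ is nondecreasing. The orbit cannot remain in $s\ge3/4$, for then $\theta\to0$ and eventually $\dot S\le-1/2$. It therefore reaches $s=3/4$ with $\frac{16}3\ln\theta\le\ln3-S_*$. This value of $\theta$ tends to $0$ with $s_0$, uniformly in $K$.

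\emph{Step 3.} While $\theta\le1/4$, we have
\begin{equation}\label{Dneg}
D\le-(\theta+s)/2,\qquad\dot\theta\le2\theta .
\end{equation}
Hence $s$ falls from $3/4$ to $1/50$ in a time bounded independently of $K$, and meanwhile $\theta$ grows by a bounded factor. Now fix $s_0<1/50$ so small that, for every $K\ge1$, the orbit reaches $s=1/50$ with $\theta\le1/25$.

\emph{Step 4.} From there $s$ decreases and $\theta$ increases to $1/4$. Where $D<0$, the function $V=K^{-1}\ln s-\ln(1-s)$ satisfies $\dot V=D$. By \eqref{Dneg}, $V+\theta/4$ is nonincreasing. So at $\theta=1/4$,
\[
K^{-1}\ln s\le V\le-\ln\tfrac{49}{50}+\tfrac1{100}-\tfrac1{16}<-\tfrac1{32}.
\]

\emph{Step 5.} While $s\le1/50$, the passage from $\theta=1/4$ to $\theta=3/4$ takes time less than $5\ln3<6$, and $\dot S\le1$. For large $K$ the orbit therefore first returns to $I$ at a height $s_1\le2e^{6-K/32}<s_0$.

The orbit arc and the part of $I$ between $s_1$ and $s_0$ form a Jordan curve. The flow crosses this segment into the component that contains $I\cap\{s<s_1\}$. That component reaches $\partial\Delta$, so it is the exterior.
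\end{proof}

\begin{proposition}\label{cycle}
For each $j\in\{26,\dots,33\}$ there are a matrix $N$ of class $j$ and a response $g$ such that $X_{N,g}$ has a hyperbolic periodic orbit $\Gamma\subset\dot\Delta$. For $j=32$ and $j=33$, $\Gamma$ can be chosen attracting.
\end{proposition}
\begin{proof}
Let first $j\in\{26,27,29,31,33\}$. We find $N$ of class $j$ and $g$ such that
\begin{itemize}
\item[($*$)] $X_{N,g}$ has an outward loop, and its only interior equilibrium is a hyperbolic sink.
\end{itemize}
The matrices $N^0$ and $N^1$ are invertible, with equilibria $(2,1,2)/5$ and $\one/3$. For them and for nearby matrices the interior equilibrium is thus unique.

For $N^0$ we have $\nu^\tau N^0\nu>0$ and $\one^\tau(\adj N^0)\one=5$. By \eqref{trdet} and Lemma \ref{loop}, ($*$) holds for $N^0$. It then holds for all nearby $N$, which covers $j=27,29,31,33$.

For $N^1$ we have $\one^\tau(\adj N^1)\one=3$ and $\nu^\tau N^1\nu=(1-4g'(0))/9$. When $g=\mathrm{id}$, the trace is $1/3$ and the determinant is $1/9$. The equilibrium is then an unstable focus, so there is an outward loop. A response uniformly close to $\mathrm{id}$ with $g'(0)=1/8$ keeps the loop and makes the equilibrium a sink. This covers $j=26$.

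Next we make all periodic orbits hyperbolic. Replace $\pi_3$ by $\pi_3+\kappa(\pi_1-\pi_2)$, and add a constant to the third column to restore the zero diagonal. For small $\kappa$ the class and ($*$) are preserved. In \eqref{thetas}, $\dot\theta$ is unchanged, $D$ becomes $D+\kappa(\pi_1-\pi_2)$, and $\partial\dot s/\partial D>0$. So $\det(X,\partial_\kappa X)$ is a positive function times $(\pi_1-\pi_2)^2$. It does not vanish identically on a closed orbit, because $\theta$ is not constant there.

At a closed orbit, the $\kappa$-derivative of the return map is a nonzero multiple of
\[
\oint\exp\Big(-\int_0^t\operatorname{div}X\Big)\det(X,\partial_\kappa X)\,dt
\]
(see \cite[Chapter 4]{P}), so it is nonzero. On each of countably many transversals, the pairs (fixed point of the return map, $\kappa$) therefore form smooth curves. Nonhyperbolic orbits are the critical points of $\kappa$ on these curves. By Sard's theorem, we can fix a small $\kappa$ for which all periodic orbits are hyperbolic.

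Let $w$ be a point of the arc of the loop; it is not periodic. Its $\alpha$-limit set lies in the enclosed region and cannot contain the sink. By the Poincar\'e-Bendixson theorem it is a periodic orbit, which is repelling and surrounds the sink. By \eqref{reverse} we obtain attracting periodic orbits in classes $28$, $30$ and $32$.

Finally let $j=33$. The vertices of $\Delta$ are sources, since their eigenvalues are the numbers $g_i(N_{ik})>0$. Each edge contains one further equilibrium. It is a saddle with unstable eigenvalue $g_k(\iota_k)>0$, and its stable manifold is the open edge.

The set $\omega(w)$ contains no source, so by invariance it contains no boundary point other than a saddle. It contains no saddle either. Indeed, it is not a single saddle, so by the Butler-McGehee lemma it would contain another point of the edge. It also misses the sink, which lies inside the loop. Hence $\omega(w)$ is a periodic orbit, and it is attracting.
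\end{proof}

\section{Extensions to competitive maps}\label{sec4}

\subsection{Invariant closed curves in classes 32 and 33}

Fix $N$, $g$ and $\Gamma$ as in Proposition \ref{cycle}, and let $U$ be given by \eqref{Ueps}. Put $G_i(z)=-\varepsilon g_i((1-z)/\varepsilon)$, so that $G_1(z)=G_2(z)=z-1$. Consider
\begin{equation}\label{ode}
\dot x_i=-x_iG_i\big((Ux)_i\big).
\end{equation}

\begin{lemma}\label{lift}
For small $\varepsilon>0$, system \eqref{ode} has a hyperbolic periodic orbit $\Gamma_\varepsilon\subset\dot\R^3_+$, which is attracting if $\Gamma$ is. Suitably parametrized, $\Gamma_\varepsilon$ tends uniformly to $\Gamma$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
Write $x=(1+\varepsilon\lambda)w$ with $w\in\Delta$ and $\lambda\in\R$, and put $y_i=(1+\varepsilon\lambda)(Nw)_i-\lambda$. Then \eqref{ode} becomes
\[
\dot w_i=\varepsilon w_i\Big(g_i(y_i)-\sum_kw_kg_k(y_k)\Big),\qquad
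\dot\lambda=(1+\varepsilon\lambda)\sum_kw_kg_k(y_k).
\]
This is a smooth slow-fast system. Its critical manifold $\lambda=\lambda(w)$ has normal eigenvalue $-\sum w_kg_k'(y_k)<0$, and its reduced flow is \eqref{planar}. By Fenichel's theorem \cite{F}, a compact neighborhood of $\Gamma$ in this manifold persists as an attracting, locally invariant manifold. On it the flow in the time $\varepsilon t$ is $C^1$-close to \eqref{planar}. The hyperbolic orbit $\Gamma$ therefore persists.
\end{proof}

For fixed $\varepsilon$, define
\begin{equation}\label{Th}
(T_h)_i(x)=\frac{x_i}{1+hG_i((Ux)_i)} .
\end{equation}
We have $G_i(1)=0$ and $G_i'>0$, and both $G_i$ and $G_i-zG_i'$ are bounded below on $[0,\infty)$. Hence $1/(1+hG_i)$ is admissible for small $h>0$. For $i=1,2$ it is the Leslie-Gower function $(1+r)/(1+rz)$ with $r=h/(1-h)$.

\begin{theorem}\label{curves}
Each of classes $32$ and $33$ contains a smooth map \eqref{mapphi} with $\varphi_1(z)=\varphi_2(z)=(1+r)/(1+rz)$ that has an attracting invariant closed curve in $\Sigma\cap\dot\R^3_+\setminus\{p\}$. In particular, an open set of orbits does not converge to a fixed point.
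\end{theorem}
\begin{proof}
Choose $\Gamma$ attracting. Apply Lemmas \ref{lift} and \ref{beyn} to \eqref{ode} and \eqref{Th}. The resulting curve is close to $\Gamma_\varepsilon$, so it avoids $\partial\R^3_+$ and the equilibrium $p$.
\end{proof}

\begin{remark}\label{BELremark}
The criterion of \cite{BEL}, as quoted in \cite[Lemma 4.27]{GJNY}, states that $p$ is globally asymptotically stable under the following hypotheses:
\begin{itemize}
\item $\det DT>0$ on $\R^3_+$, and $DT^{-1}$ has positive entries on $\dot\R^3_+$;
\item each coordinate plane has an interior fixed point that is globally asymptotically stable in the open face and is a saddle of $T$;
\item $T$ has a carrying simplex and a unique positive fixed point $p$.
\end{itemize}
The proof of \cite[Theorem 4.28]{GJNY} correctly verifies these hypotheses for every map in class $33$. So Theorem \ref{curves} disproves both statements.
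\end{remark}

\subsection{Universal dynamics in classes 26--33}

We now work in logarithmic coordinates $u_i=\ln x_i$. Put $a_i(u)=\ln(Ue^u)_i$ and $\psi_i(a)=-\ln\varphi_i(e^a)$. Then \eqref{mapphi} becomes
\begin{equation}\label{logmap}
u_i\mapsto u_i-\psi_i(a_i(u)),\qquad Da(u)=W(x):=\big(\mu_{ik}x_k/(Ux)_i\big)_{i,k}.
\end{equation}
Admissibility gives $\psi_i(0)=0$ and $0<\psi_i'<1$. Conversely, let $\psi$ be smooth with these two properties, and suppose $\psi'(a)=e^a/(1+e^a)$ for large $|a|$. Then $\varphi(z)=e^{-\psi(\ln z)}$ is a multiple of $1/(1+z)$ near $0$, so it is smooth and admissible.

The plan is to take a long periodic orbit near $\Gamma_\varepsilon$ and to prescribe $\psi_i$ independently near each of its points. Put $b(x)=(x_1/x_3,x_2/x_3)$, and for $i=1,2$ let
\[
B_i=\diag[\mu_{i1},\mu_{i2}],\qquad \tilde B_i=\mu_{i3}\diag[\mu_{31},\mu_{32}].
\]
These matrices tend to the identity as $\varepsilon\to0$. Choose a point $b_*$ inside the Jordan curve $b(\Gamma)$. We fix $\varepsilon$, and hence $U$, so small that the four closed curves $B_ib(\Gamma_\varepsilon)$ and $\tilde B_ib(\Gamma_\varepsilon)$ wind around $b_*$, and no coordinate $x_i$ is constant on $\Gamma_\varepsilon$.

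Each of the four curves meets every ray from $b_*$. Using two opposite rays, we see that for $i=1,2$:
\begin{equation}\label{directions}
\text{the vectors }B_ib(x')-\tilde B_ib(x),\ \ x,x'\in\Gamma_\varepsilon,\ \text{ point in every direction.}
\end{equation}

An \emph{elementary map} is a map of $\R^3$ of the form
\[
E(v)=v-H\big((W(x)v)_i\big)\e_i,\qquad x\in\Gamma_\varepsilon,\quad i\in\{1,2,3\},
\]
where $H$ is smooth and $0\le H'\le1/2$. Write $\xi=(v_1,v_2)$ and
\[
\Pi_x(\xi)=\big(\xi_1,\ \xi_2,\ -\mu_{31}b_1(x)\xi_1-\mu_{32}b_2(x)\xi_2\big).
\]
Fix $x_*\in\Gamma_\varepsilon$, and let $\mathbb D\subset\R^2$ be the closed unit disc.

\begin{lemma}\label{generate}
Let $\Phi:\mathbb D\to\R^2$ be a smooth orientation-preserving embedding. On compact subsets of $\mathbb D\times\R$, the map $v\mapsto\Pi_{x_*}(\Phi(\xi))$ is a $C^l$ limit of compositions of elementary maps, for every $l$.
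\end{lemma}
\begin{proof}
Let $\mathcal S$ be the closure, in $C^\infty_{\rm loc}$, of the set of such compositions. It is a semigroup. The elementary map with $i=3$ and $H(t)=t/2$ fixes $\xi$ and multiplies $(W(x)v)_3$ by a constant in $(0,1)$. Its iterates converge to $v\mapsto\Pi_x(\xi)$, which thus belongs to $\mathcal S$.

Let $\mathcal P$ be the set of smooth $\Psi:\R^2\to\R^2$ such that $v\mapsto\Pi_{x_*}(\Psi(\xi))$ belongs to $\mathcal S$. This too is a closed semigroup. For $i=1,2$ and $x,x'\in\Gamma_\varepsilon$,
\[
\big(W(x')\Pi_x(\xi)\big)_i=\frac{x_3'}{(Ux')_i}\,\big(B_ib(x')-\tilde B_ib(x)\big)\cdot\xi .
\]
Apply $\Pi_x$, then an elementary map based at $x'$, then $\Pi_{x_*}$. By \eqref{directions}, $\mathcal P$ contains
\[
\xi\mapsto\xi-\sigma H(\ell\cdot\xi)\e_i\qquad(i=1,2)
\]
for every $\ell\in\R^2\setminus\{0\}$, every smooth $H$ with bounded derivative $H'\ge0$, and all small $\sigma>0$.

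Let $Y$ be a finite sum of such fields $-H(\ell\cdot\xi)\e_i$. Composing the corresponding maps gives $\mathrm{id}+\sigma Y+O(\sigma^2)$ in $C^\infty_{\rm loc}$. By the convergence of Euler's method, the time-$t$ maps of $Y$ belong to $\mathcal P$ for $t\ge0$.

The sign condition on $H'$ can be dropped. Indeed, for large $C$,
\[
H(\ell\cdot\xi)=\big[H(\ell\cdot\xi)+C\,\ell\cdot\xi\big]+C\,(-\ell)\cdot\xi
\]
is a nondecreasing function of $\ell\cdot\xi$ plus a nondecreasing function of $(-\ell)\cdot\xi$. The powers $(\ell\cdot\xi)^n$ span all polynomials. So on any given ball, every polynomial vector field coincides with one of the fields $Y$.

Finally, $\Phi$ is isotopic to the inclusion through embeddings: use $(\Phi(t\xi)-\Phi(0))/t$ and the connectedness of $GL^+(2,\R)$. By isotopy extension, $\Phi$ is the restriction of the time-one map of a smooth time-dependent vector field. On a large ball, approximate this field in $C^{l+1}$ by polynomial fields that are piecewise constant in time. This approximates $\Phi$ in $C^l(\mathbb D)$ by elements of $\mathcal P$.
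\end{proof}

\begin{lemma}\label{data}
Let $y^1,\dots,y^m\in\Gamma_\varepsilon$. There are points $u^0,\dots,u^{q-1},u^q=u^0$ in $\R^3$ and indices $0\le k_1<\dots<k_m<q$, with $e^{u^{k_n}}$ arbitrarily close to $y^n$, such that the following holds. For each $i$, the $q+1$ nodes
\[
(0,0),\qquad(a_i^k,d_i^k):=\big(a_i(u^k),\ u_i^k-u_i^{k+1}\big)\quad(0\le k<q)
\]
have distinct abscissae, and all chords joining them have slopes in $(0,1)$.
\end{lemma}
\begin{proof}
Let $\phi^t$ be the flow of \eqref{ode}, and let $t_0$ be the period of $\Gamma_\varepsilon$. Take a section $L$ through a point $y\in\Gamma_\varepsilon$ different from the $y^n$. By hyperbolicity, $(y,mt_0)$ is a nondegenerate zero of $(x,t)\mapsto\phi^t(x)-x$ on $L\times\R$.

The maps $(x,t)\mapsto T_{t/q}^q(x)$ converge to $\phi^t(x)$ in $C^1$ near this point as $q\to\infty$. For large prime $q$, some $T_h$ therefore has an orbit of minimal period $q$ that follows $\Gamma_\varepsilon$ closely $m$ times. Let $u^k$ be its logarithmic coordinates, and choose $k_n$ in the $n$-th turn.

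By \eqref{logmap}, two nodes with the same index $i$ either coincide or span a chord with slope in $(0,1)$. Since $u_i^k$ is not constant and $\sum_kd_i^k=0$, the $d_i^k$ take both signs. Hence so do the $a_i^k$.

It remains to separate coinciding nodes. First translate all $u^k$ by the same small vector $c$. This does not change the $d_i^k$. The analytic functions $(Ue^{u^k+c})_i-(Ue^{u^{k'}+c})_i$, for $k\ne k'$, and $(Ue^{u^k+c})_i-1$ do not vanish identically in $c$. For generic small $c$ the abscissae are therefore distinct, and all slopes lie in $[0,1)$.

Next choose strictly increasing functions $\chi_i$ with $\chi_i(0)=0$ and $\sum_k\chi_i(a_i^k)=0$. This is possible because the $a_i^k$ take both signs. Replace $d_i^k$ by $d_i^k+\sigma\chi_i(a_i^k)$, and recompute the $u^k$ starting from $u^0$. The sequence still closes up, and the abscissae move by $O(\sigma)$. For small $\sigma>0$ the zero slopes become small and positive, and the other slopes remain in $(0,1)$.
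\end{proof}

\begin{theorem}\label{universal}
There are a smooth generating function $f=(f_0,f_0,f_0)$ and matrices $U_j$ of class $j$, $26\le j\le33$, with the following property. Let $\Phi:\mathbb D\to\R^2$ be a smooth orientation-preserving embedding, and let $l\ge1$, $\eta>0$ and $j$ be given. Then there are
\begin{itemize}
\item a map $T\in\DCS(3,f)$ with matrix $U_j$,
\item an integer $q$, and
\item a chart $\Theta:\R^3\to\dot\R^3_+$ that is affine in logarithmic coordinates,
\end{itemize}
such that, on $Q=\mathbb D\times[-1,1]$,
\[
\big\|\Theta^{-1}\circ T^q\circ\Theta(\xi,\zeta)-(\Phi(\xi),0)\big\|_{C^l(Q)}<\eta ,
\]
and $T^k\Theta(Q)\cap\Theta(Q)=\emptyset$ for $0<k<q$.
\end{theorem}
\begin{proof}
Let $U_j$ be the matrix $U$ fixed above. We first construct smooth admissible $\varphi_i$ for one triple $(\Phi,l,\eta)$. Put $\Lambda(\xi,\zeta)=\Pi_{x_*}(\xi)+\zeta\e_3$, a linear automorphism of $\R^3$. By Lemma \ref{generate}, there are elementary maps $E_1,\dots,E_m$ such that $\Lambda^{-1}E_m\cdots E_1\Lambda$ is within $\eta/2$ of $(\Phi(\xi),0)$ in $C^l(Q)$. Let $E_n$ have base point $y^n$, index $i_n$ and function $H_n$.

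Take $u^k$ and $k_n$ from Lemma \ref{data}, and put $x^k=e^{u^k}$. For $0<\beta<1/2$ define
\[
H_{i,k}(t)=\begin{cases}\beta t+H_n(t)&\text{if }(i,k)=(i_n,k_n),\\ \beta t&\text{otherwise,}\end{cases}
\qquad F_k(v)_i=v_i-H_{i,k}\big((W(x^k)v)_i\big).
\]
Choose the $x^{k_n}$ close enough to the $y^n$, and then $\beta$ small enough. Then $\Lambda^{-1}F_{q-1}\cdots F_0\Lambda$ is within $3\eta/4$ of $(\Phi(\xi),0)$. Choose $R$ so that all arguments of the $H_{i,k}$ in this composition, for initial points in $Q$, have modulus less than $R-1$.

For small $\delta>0$ prescribe $\psi_i(0)=0$ and
\[
\psi_i(a)=d_i^k+\delta H_{i,k}\big((a-a_i^k)/\delta\big)\qquad\text{for }|a-a_i^k|\le R\delta .
\]
These pieces have slopes in $(0,1)$, and they shrink to the nodes as $\delta\to0$. By Lemma \ref{data} they have disjoint domains, and the chords joining consecutive pieces have slopes in $(0,1)$. So they extend to a smooth $\psi_i$ with $0<\psi_i'<1$ everywhere and $\psi_i'=e^a/(1+e^a)$ for large $|a|$. This defines admissible $\varphi_i$, and hence $T$.

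Use the coordinate $v=(u-u^k)/\delta$ near $u^k$. By \eqref{logmap}, the step of $T$ from $u^k$ to $u^{k+1}$ is
\[
v_i\mapsto v_i-H_{i,k}\Big(\frac{a_i(u^k+\delta v)-a_i(u^k)}\delta\Big).
\]
As $\delta\to0$, this converges to $F_k$ in $C^l$ on the relevant compact sets. The estimate follows for small $\delta$, with $\Theta=\exp(u^0+\delta\Lambda)$. The disjointness holds because the $u^k$ are distinct.

Now carry this out for each $j$, for a countable $C^\infty$-dense set of embeddings, and for all $l$ with $\eta=1/l$. Only countably many growth functions are used. By Lemma \ref{onef} they all come from one $f_0$, with suitable integers $r_i$.
\end{proof}

\begin{corollary}\label{chaos}
Let $f$ be as in Theorem \ref{universal}, let $26\le j\le33$, and let $n\ge1$. For a nonempty open set of parameters $(U,r)$ in class $j$, the carrying simplex contains $n$ attracting periodic orbits, $n$ attracting periodic cycles of closed curves, and a horseshoe of an iterate of $T$.
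\end{corollary}
\begin{proof}
Take a diffeomorphism $\Phi$ supported in $\frac12\mathbb D$ that has $n$ hyperbolic sinks, $n$ disjoint normally hyperbolic attracting circles and a horseshoe. Apply Theorem \ref{universal} with $l=1$; its conclusion is open in $(U,r)$.

Cut off the error term outside a neighborhood of $\frac12\mathbb D\times[-1,1]$. This gives a map of $\R^2\times[-1,1]$ that is $O(\eta)$-close to $(\Phi(\xi),0)$ in $C^1$. The graph transform is then a contraction on $1$-Lipschitz graphs over $\R^2$. It yields an attracting invariant $C^1$ graph, on which the map is $O(\eta)$-close to $\Phi$ in $C^1$ (see \cite{HPS}).

For small $\eta$ the sinks, circles and horseshoe persist. They belong to distinct $T$-orbits of sets, by the disjointness in Theorem \ref{universal}. Being compact and invariant, these orbits lie in $\Sigma$.
\end{proof}

\begin{theorem}\label{sharp}
For $j\in\{1,\dots,33\}$ the following are equivalent:
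\begin{itemize}
\item[(a)] for every $f$, every orbit of every $T\in\DCS(3,f)$ in class $j$ converges to a fixed point;
\item[(b)] for every $f$ and every $T\in\DCS(3,f)$ in class $j$, the restriction $T|_\Sigma$ has zero topological entropy;
\item[(c)] $j\le25$.
\end{itemize}
\end{theorem}
\begin{proof}
That (c) implies (a) was recalled in Section \ref{sec2}. Under (a), all invariant probability measures are carried by fixed points, so (b) follows from the variational principle. By Corollary \ref{chaos}, (b) implies (c).
\end{proof}

\subsection{Stability and convergence}

We next prove what remains true in class $33$, together with a counterpart for class $32$.

\begin{proposition}\label{local}
For every map in class $33$, the point $p$ is a hyperbolic sink.
\end{proposition}
\begin{proof}
Put $c_i=-\varphi_i'(1)\in(0,1)$, $\nu_i=c_ip_i\in(0,1)$, and $n_{ik}=1-\mu_{ik}\in(0,1)$ for $i\ne k$. Then $J=DT(p)=I-\diag[\nu_i]U$. The positive matrix $\diag[\nu_i]U$ is similar to $\diag[c_i]U\diag[p_i]$, which has row sums $c_i$. So its eigenvalues $\rho,\lambda_2,\lambda_3$ satisfy $|\lambda_2|,|\lambda_3|\le\rho<1$, where $\rho>0$ is the Perron root.

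Hence $\adj J=\det J\sum_{k\ge0}(\diag[\nu_i]U)^k$ is a positive matrix with Perron root $(1-\lambda_2)(1-\lambda_3)$. By Cramer's rule, after adding the column $\nu$ to the other two columns,
\begin{align*}
((\adj J)\nu)_1&=\det\begin{pmatrix}\nu_1&\nu_1n_{12}&\nu_1n_{13}\\ \nu_2&1&\nu_2n_{23}\\ \nu_3&\nu_3n_{32}&1\end{pmatrix}\\
&=\nu_1\big[1-\nu_2\nu_3n_{23}n_{32}-n_{12}\nu_2(1-\nu_3n_{23})-n_{13}\nu_3(1-\nu_2n_{32})\big]<\nu_1 .
\end{align*}
The other two components are treated in the same way. Thus $(1-\lambda_2)(1-\lambda_3)<1$.

If $\lambda_2,\lambda_3$ are not real, this says $|1-\lambda_2|=|1-\lambda_3|<1$. If they are real, they have the same sign because $\det U>0$, and the inequality forces them to lie in $(0,1)$.
\end{proof}

\begin{theorem}\label{identical}
Suppose that $\varphi_1=\varphi_2=\varphi_3=\varphi$ in \eqref{mapphi}. In class $33$, the point $p$ is globally asymptotically stable in $\dot\R^3_+$. In class $32$, orbits on the open ray through $p$ converge to $p$, and all other orbits converge to fixed points in $\partial\R^3_+$.
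\end{theorem}
\begin{proof}
For $x\in\dot\R^3_+$ put $y_i=x_i/p_i$, $\overline y=\max y_i$, $\underline y=\min y_i$ and $V=\overline y/\underline y$. Thus $\ln V$ is the Hilbert projective distance from $x$ to $p$. The matrix $P=U\diag[p_i]$ has row sums $1$, and $T$ replaces $y_i/y_j$ by
\[
R_{ij}(y)=\frac{y_i\,\varphi((Py)_i)}{y_j\,\varphi((Py)_j)} .
\]
The ray $V=1$ is positively invariant and meets $\Sigma$ only at $p$. Assume $V>1$. For $\{i,j,k\}=\{1,2,3\}$, let $\hat y$ have the coordinates $\hat y_i=\overline y$, $\hat y_j=\underline y$, $\hat y_k=y_k$. Then
\begin{equation}\label{Pdiff}
(P\hat y)_i-(P\hat y)_j=(P_{ii}-P_{ji})(\overline y-y_k)+(P_{jj}-P_{ij})(y_k-\underline y).
\end{equation}

In class $33$ the right side of \eqref{Pdiff} is positive. By admissibility, $y_i\varphi((Py)_i)$ increases in $y_i$ and decreases in the other variables. So $R_{ij}$ increases in $y_i$ and decreases in $y_j$, and
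\[
R_{ij}(y)\le R_{ij}(\hat y)<V\qquad\text{for all }i\ne j .
\]
Thus $V$ strictly decreases off the ray. Since $V$ is bounded along the orbit, $\omega(x)\subset\Sigma\cap\dot\R^3_+$. By the invariance principle, $\omega(x)=\{p\}$. Stability follows from Proposition \ref{local}.

In class $32$ the right side of \eqref{Pdiff} is negative. Choose $i,j$ with $\hat y=y$. Then $R_{ij}(y)>V$, so $V$ strictly increases off the ray. If $\omega(x)$ contained an interior point, $V$ would take the same value, larger than $1$, at this point and at its image. Hence $\omega(x)\subset\Sigma\cap\partial\R^3_+$.

The three axial fixed points are sinks, and they attract all of $\Sigma\cap\partial\R^3_+$ except the three points $v_{\{k\}}$. So either $\omega(x)$ contains an axial fixed point and equals it, or $\omega(x)\subset\{v_{\{1\}},v_{\{2\}},v_{\{3\}}\}$. In the second case $|T^{n+1}x-T^nx|\to0$, so $\omega(x)$ is again a single point. Orbits in $\partial\R^3_+$ converge by Section \ref{sec2}.
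\end{proof}

\begin{remark}
Theorem \ref{universal} cannot hold for every matrix of class $32$ or $33$. Let $U$ be symmetric, for instance with all off-diagonal entries equal to $2$, or all equal to $1/2$. For $x\in\dot\R^3_+$ and $z=Ux$, admissibility gives $T_i(x)-x_i=t_ix_i(1-z_i)/z_i$ with $t_i\in(0,1)$. Let $\mathcal H(x)=\frac12x^\tau Ux-\sum x_i$. The inequality $v^\tau Uv\le\sum z_iv_i^2/x_i$, used by Lee and Seung \cite{LS}, yields
\[
\mathcal H(Tx)-\mathcal H(x)\le-\sum_i\big(t_i-\tfrac12t_i^2\big)\,x_i(1-z_i)^2/z_i .
\]
The same holds on each face. So all orbits converge, whatever $f$ is.
\end{remark}

\section{Applications to population models}\label{sec5}

\subsection{Leslie-Gower and Atkinson-Allen models}
Consider
\[
T_i(x)=\frac{(1+r)(1-c)x_i}{1+r(Ux)_i}+cx_i,\qquad r>0,\quad 0\le c<1 .
\]
For $c=0$ this is the Leslie-Gower model with equal growth rates. For $r=1$ and $c>0$ it is the standard Atkinson-Allen model. Theorem \ref{identical} applies to both.

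\begin{proposition}
For these models every orbit converges to a fixed point in classes $1-25$, $32$ and $33$. In class $33$, the point $p$ is globally asymptotically stable in $\dot\R^3_+$.
\end{proposition}

\subsection{Mixed growth functions}
\begin{example}
The class $33$ map of Theorem \ref{curves} has the form
\[
T_i(x)=\frac{(1+r)x_i}{1+r(Ux)_i}\quad(i=1,2),\qquad
T_3(x)=\frac{x_3}{1-h\varepsilon g\big((1-(Ux)_3)/\varepsilon\big)} .
\]
Here $r=h/(1-h)$, $U=\one\one^\tau-\varepsilon N$, and $N$ is close to $N^0$ with positive off-diagonal entries. The response $g$ is a rounded version of $\min(y,Ky)$ with $K$ large.

Every species can invade every boundary steady state from which it is absent, and the system is permanent by \cite[Proposition 4.30]{GJNY}. The coexistence state is locally stable by Proposition \ref{local}. Nevertheless, a stable oscillation of all three species coexists with it. The third species collapses quickly under crowding and recovers slowly, and this is enough to sustain the cycle.
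\end{example}

\section{Discussion}\label{sec6}

The $33$ classes of $\DCS(3,f)$ fall into two groups:
\begin{itemize}
\item in classes $1-25$, the boundary data force convergence for every generating function;
\item in classes $26-33$, the dynamics is universal for a suitable generating function, and this includes the permanent classes $29$, $31$ and $33$.
\end{itemize}
The local behavior at $p$ does separate classes $32$ and $33$ from the rest. The point $p$ repels on $\Sigma$ in class $32$ \cite[Proposition 4.26]{GJNY} and attracts in class $33$, so the oscillations found here do not bifurcate from it. System \eqref{ode} shows in addition that the theorem of van den Driessche and Zeeman does not extend from Lotka-Volterra equations to all competitive equations with linearly determined nullclines.

The following questions are not answered here.
\begin{itemize}
\item Do all orbits converge in classes $32$ and $33$ for the Leslie-Gower model with unequal growth rates? Our examples do not contradict this, but the criterion in Remark \ref{BELremark} cannot be used to prove it.
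\item For exactly which matrices in classes $26-33$ do all orbits converge for every $f$?
\item The closed curves in Corollary \ref{chaos} are invariant under an iterate of $T$. How many closed curves invariant under $T$ itself can occur in classes $32$ and $33$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BEL} E. C. Balreira, S. Elaydi and R. Lu\'is, Global stability of higher dimensional monotone maps, \emph{J. Difference Equ. Appl.} 23 (2017), 2037--2071.
\bibitem{B} W.-J. Beyn, On invariant closed curves for one-step methods, \emph{Numer. Math.} 51 (1987), 103--122.
\bibitem{BD} C. Bonatti and L. J. D\'iaz, On maximal transitive sets of generic diffeomorphisms, \emph{Publ. Math. IH\'ES} 96 (2003), 171--197.
\bibitem{DZ} P. van den Driessche and M. L. Zeeman, Three-dimensional competitive Lotka-Volterra systems with no periodic orbits, \emph{SIAM J. Appl. Math.} 58 (1998), 227--234.
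\bibitem{D} G. F. D. Duff, Limit-cycles and rotated vector fields, \emph{Ann. of Math.} 57 (1953), 15--31.
\bibitem{F} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{GJNY} M. Gyllenberg, J. Jiang, L. Niu and P. Yan, Permanence and universal classification of discrete-time competitive systems via the carrying simplex, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 1621--1663; arXiv:1905.00385.
\bibitem{H} M. W. Hirsch, Systems of differential equations which are competitive or cooperative: III. Competing species, \emph{Nonlinearity} 1 (1988), 51--71.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HS} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.
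\bibitem{JN1} J. Jiang and L. Niu, On the equivalent classification of three-dimensional competitive Atkinson/Allen models relative to the boundary fixed points, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 217--244.
\bibitem{JN2} J. Jiang and L. Niu, On the equivalent classification of three-dimensional competitive Leslie/Gower models via the boundary dynamics on the carrying simplex, \emph{J. Math. Biol.} 74 (2017), 1223--1261.
\bibitem{JN3} J. Jiang and L. Niu, On the validity of Zeeman's classification for three dimensional competitive differential equations with linearly determined nullclines, \emph{J. Differential Equations} 263 (2017), 7753--7781.
\bibitem{LS} D. D. Lee and H. S. Seung, Algorithms for non-negative matrix factorization, \emph{Adv. Neural Inf. Process. Syst.} 13 (2001), 556--562.
\bibitem{MB} J. Mierczy\'nski and S. Baigent, Existence of the carrying simplex for a retrotone map, \emph{J. Difference Equ. Appl.}, doi:10.1080/10236198.2023.2285394; arXiv:2110.12991.
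\bibitem{NR} L. Niu and A. Ruiz-Herrera, Trivial dynamics in discrete-time systems: carrying simplex and translation arcs, \emph{Nonlinearity} 31 (2018), 2633--2650.
\bibitem{P} L. Perko, \emph{Differential Equations and Dynamical Systems}, 3rd ed., Springer, 2001.
\bibitem{RH} A. Ruiz-Herrera, Exclusion and dominance in discrete population models via the carrying simplex, \emph{J. Difference Equ. Appl.} 19 (2013), 96--113.
\bibitem{S} S. Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} 3 (1976), 5--7.
\bibitem{Tu} D. Turaev, Maps close to identity and universal maps in the Newhouse domain, \emph{Comm. Math. Phys.} 335 (2015), 1235--1277.
\bibitem{WSD} H. A. Wang, Y. Shao and W. P. Dai, The Hofbauer-Sigmund conjecture for three-species Lotka-Volterra systems, arXiv:2612.39706.
\bibitem{Z} M. L. Zeeman, Hopf bifurcations in competitive three-dimensional Lotka-Volterra systems, \emph{Dynam. Stability Systems} 8 (1993), 189--217.
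\end{thebibliography}

\end{document}
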